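\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\elle}{{\mathcal L}}

\title[Cohomology rings of toric wonderful models]{Cohomology rings of toric wonderful models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
De Concini and Gaiffi found generators and relations for the integer cohomology ring of a projective wonderful model of a toric arrangement. We give a short proof of their theorem, whose inductive step is a single division by a monic polynomial.
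\end{abstract}
\maketitle

\section{Introduction}

Consider a complex algebraic torus $T$ of dimension $n$, with character lattice $X^*(T)$. A split direct summand $\Gamma\subset X^*(T)$ and a homomorphism $\phi:\Gamma\to\C^*$ determine the {\em layer}
\[\K_{\Gamma,\phi}=\{x\in T\mid \chi(x)=\phi(\chi)\text{ for all }\chi\in\Gamma\}.\]
A finite family $\A$ of layers, all different from $T$, is called a {\em toric arrangement}.

In \cite{DCG} De Concini and Gaiffi compactified the complement of $\A$ in two steps. One embeds $T$ in a suitable smooth projective toric variety $X$, and then blows up, one after the other, the members $G_1,\ldots,G_m$ of a building set $\G$ of closures of layers. The result is the {\em projective wonderful model} $Y(X,\G)$. For well connected $\G$, the main theorem of \cite{DCG2} (Theorem 7.1 there) describes $H^*(Y(X,\G),\Z)$ as the quotient of $H^*(X,\Z)[t_1,\ldots,t_m]$ by an explicit ideal $J$. This is the toric counterpart of a theorem of De Concini and Procesi on subspace arrangements \cite{DCP}. Our purpose is to give it a simpler proof, with the same hypotheses and the same relations.

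The proof in \cite{DCG2} treats the center of the last blowup as a wonderful model in its own right. One has to show that $\G$ induces a well connected building set on $G_m$ and that the center is the associated model. One then computes its normal bundle and the kernel of the restriction in cohomology, applies a theorem of Keel \cite{keel}, and compares two lists of relations case by case. Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG}, inspired by an argument of Petersen \cite{petersen}, have recently used restrictions of building sets and Keel's theorem to present the Chow rings of a large class of wonderful models; in their setting all the intersections are connected. Giordani, Pagaria and Siconolfi \cite{GiPaSi} have given a presentation, with more generators, for toric models with an arbitrary building set. They use blowups of posets, Gr\"obner bases over $\Z$, and a comparison of ranks by deletion and contraction. These two theorems go beyond \cite{DCG2} in directions that we do not pursue.

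In our proof the toric variety and the building set never change. Let $W_k^A$ be the proper transform of $\bigcap_{j\in A}G_j$ after the first $k$ blowups, where $A\subset\{k+1,\ldots,m\}$. We show that
\begin{center}
{\em if a polynomial $f$ in $t_1,\ldots,t_k$ vanishes on $W_k^A$, then $f\prod_{j\in A}t_j\in J$.}
\end{center}
For $k=m$ this says that $J$ contains all the relations. To prove it we divide $f$ by a Chern polynomial which is monic in $t_k$ up to sign, and apply the statement for $k-1$ to the coefficients of the remainder. We never need generators for the ideal of such polynomials $f$. For this reason the proof requires no induced building sets, no computation of normal bundles of proper transforms and no comparison of lists of relations. It also makes no use of nested sets, Gr\"obner bases or Betti numbers.

Several ingredients have earlier sources. The description of $W_k^A$ as a blowup is due to Li, for nested sets in a simple arrangement, and he used it to compute the Chow groups additively (\cite{li2}, Proposition 2.7 and Section 3). We prove the version we need from scratch, combining a local form of his factorization lemma (\cite{li}, Lemma 2.6) with the conical point of view of MacPherson and Procesi \cite{MP}. Lowering exponents by means of the relations is the idea behind the monomial bases of \cite{yuz}, \cite{gaiffi}, \cite{FY} and \cite{GaPaSi}.

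The paper is organized as follows. In Section \ref{sec:toric} we recall from \cite{DCG} the description of the closures of the layers, and we compute their cohomology. Section \ref{sec:transforms} is devoted to the varieties $W_k^A$. In Section \ref{sec:chern} we recall the classical formulas for the cohomology of one blowup and we introduce the relations. Finally, in Section \ref{sec:main} we state and prove the theorem (Theorem \ref{main}).

Cohomology is always taken with integer coefficients.

\section{Recollections on toric arrangements and building sets}
\label{sec:toric}

Let $X=X_\Delta$ be a smooth projective $T$-embedding, with fan $\Delta$ in $V=\mathrm{Hom}(X^*(T),\R)$. We write $\mathcal R$ for the set of primitive generators of the rays of $\Delta$, $D_r$ for the divisor of $r\in\mathcal R$, and $c_r$ for its class in
\[B=H^*(X).\]
As for every smooth projective toric variety (\cite{fultontoric}, Section 5.2), this ring is presented by the generators $c_r$ and the relations
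\begin{equation}\label{danilov}
\begin{aligned}
c_{r_1}\cdots c_{r_k}&=0&&\text{if $r_1,\ldots,r_k$ do not span a cone of the fan},\\
\textstyle\sum_r\langle\chi,r\rangle c_r&=0&&\text{for every character $\chi$}.
\end{aligned}
\end{equation}

We assume that $X$ is {\em good} for $\A$. This means that, whenever $\K_{\Gamma,\phi}$ is a connected component of an intersection of layers of $\A$, the lattice $\Gamma$ has a basis none of whose elements changes sign on a cone of $\Delta$. Let $V_\Gamma\subset V$ be the annihilator of $\Gamma$. The construction of the models rests on the following fact.

\begin{teo}[Proposition 3.1 and Theorem 3.1 in \cite{DCG}]\label{closure}
The closure in $X$ of such a component $\K_{\Gamma,\phi}$ is a smooth toric variety under the subtorus with character lattice $X^*(T)/\Gamma$. Its fan consists of the cones $C\in\Delta$ contained in $V_\Gamma$. It meets the $T$-orbit of a cone $C$ only if $C\subset V_\Gamma$, and in that case the intersection is its own orbit associated to $C$.
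\end{teo}

Take a point $x$ in the orbit of a cone $C$. The affine chart of $C$ is $\C^s\times(\C^*)^{n-s}$, with coordinates $z_1,\ldots,z_n$, and the characters vanishing on $C$ are the Laurent monomials in $z_{s+1},\ldots,z_n$. By the theorem, each of our closures that contains $x$ meets this chart in the product of $\C^s$ and a layer of $(\C^*)^{n-s}$. Replacing $z_i$ by $\log(z_i/z_i(x))$ for $i>s$, we find:
\begin{itemize}
\item[(L)] {\em in suitable analytic coordinates centered at $x$, all the closures through $x$ are linear subspaces.}
\end{itemize}
The same chart shows that these closures are transversal to each $D_r$, and that an intersection of closures is the closure of the intersection.

Let $\elle'$ be the set of connected components of the intersections of one or more closures of layers of $\A$. We have just seen that every $L\in\elle'\cup\{X\}$ is the closure of a layer $\K_{\Gamma,\phi}$. We put $V_L=V_\Gamma$ and
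\[I_L=(c_r\mid r\notin V_L)\subset B.\]

\begin{lemma}\label{restriction}
The restriction $B\to H^*(L)$ is surjective with kernel $I_L$. If $L$ is a component of $L_1\cap\cdots\cap L_k$, with $L_i\in\elle'$, then $I_L=I_{L_1}+\cdots+I_{L_k}$.
\end{lemma}
\begin{proof}
If $r\notin V_L$, the divisor $D_r$ misses $L$. Otherwise it cuts out transversally the divisor of $L$ associated to $r$. So we get a map $B/I_L\to H^*(L)$ which matches the generators indexed by the rays in $V_L$. It has an inverse, because the relations \eqref{danilov} of $L$ hold in $B/I_L$. Indeed, rays in $V_L$ span a cone of the fan of $L$ exactly when they span a cone of $\Delta$, and every character of a subtorus extends to $T$. The last assertion follows from $V_L=\bigcap_iV_{L_i}$.
\end{proof}

\begin{defin}[see \cite{li}, \cite{DCG2}]
A subset $\G\subset\elle'$ is a {\em building set} if each $L\in\elle'$ is, near each of its points, the transversal intersection of the minimal elements of $\{G\in\G\mid G\supset L\}$. It is {\em well connected} if, whenever an intersection of elements of $\G$ is disconnected, all its components belong to $\G$.
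\end{defin}

Here ``transversal'' means that the sum of the conormal spaces is direct, and ``disconnected'' always means having at least two components. Applying the definition to the smallest element of $\elle'$ through a point $x$, we get:
\begin{itemize}
\item[(B)] {\em the minimal elements of $\{G\in\G\mid x\in G\}$ are transversal at $x$.}
\end{itemize}

From now on $\G=\{G_1,\ldots,G_m\}$ is a well connected building set, numbered so that $G_i\subsetneq G_j$ implies $i<j$. For $A\subset\{1,\ldots,m\}$ we put $G_A=\bigcap_{j\in A}G_j$, with $G_\emptyset=X$.

\section{Proper transforms of the intersections}
\label{sec:transforms}

Set $X_0=X$, and let $X_k$ be the blowup of $X_{k-1}$ along the proper transform of $G_k$. The last variety $Y=X_m$ is the wonderful model $Y(X,\G)$ (\cite{li}, Theorem 1.3 and Section 5.4), and this may be taken as its definition. We denote by $E_k$ the exceptional divisor of $X_k$ and by $e_k$ its cohomology class, and we keep these symbols for their pull backs to the later blowups.

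The projection $X_k\to X$ is an isomorphism over $U_k=X-(G_1\cup\cdots\cup G_k)$. For $A\subset\{k+1,\ldots,m\}$ we define
\[W_k^A=\text{the closure of $G_A\cap U_k$ in $X_k$},\]
and we abbreviate $W_k^{\{j\}}$ to $W_k^j$. Thus $W_0^A=G_A$ and $W_k^\emptyset=X_k$. For $k\geq1$, the center of the $k$-th blowup is $W_{k-1}^k$, and $W_k^A$ is the proper transform of $W_{k-1}^A$. To a pair $(k,A)$ with $k\geq1$ we attach
\begin{equation}\label{Ad}
A'=\{j\in A\mid G_j\supset G_k\},\qquad d=\dim M-\dim G_k,
\end{equation}
where $M$ is the component of $G_{A'}$ containing $G_k$.

The next proposition contains all the geometry that we need. Its third part serves only to carry the induction: it lets us study each blowup in $X$ itself, where (L) and (B) are available.

\begin{prop}\label{geometry}
Let $0\leq k\leq m$ and $A\subset\{k+1,\ldots,m\}$.
\begin{enumerate}[1.]
\item $W_k^A$ is smooth and equals $\bigcap_{j\in A}W_k^j$.
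\item For $j>k$, the ideal sheaf of $G_j$ generates on $X_k$ the product of the ideal sheaves of $W_k^j$ and of the divisors $E_h$ with $h\leq k$ and $G_h\subset G_j$.
\item Every point of $X_k$ has a neighborhood which is analytically isomorphic to an open subset of $U_k$, in such a way that $W_k^j$ corresponds to $G_j$ for all $j>k$.
\item If $k\geq1$, then $W_k^A$ is the blowup of $W_{k-1}^A$ along $W_{k-1}^{A\cup\{k\}}$, and $E_k$ restricts to its exceptional divisor. The center is empty or of pure codimension $d$. (If $d=0$, the blowup deletes some connected components.)
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear from (L). Let $k\geq1$. For part 2 it is enough to see that the ideal of $W_{k-1}^j$ generates on $X_k$ the ideal of $W_k^j$, multiplied by that of $E_k$ when $G_j\supset G_k$. Everything to be proved is now local on $X_{k-1}$. By parts 1 and 3 for $k-1$, we may replace $X_{k-1}$ by a small neighborhood of a point $x\in U_{k-1}$, and each $W_{k-1}^A$ by $G_A$. We discard the $G_j$ that miss $x$, and by (L) we regard the others as linear subspaces of $\C^n$. If $x\notin G_k$ the blowup changes nothing, so let $x\in G_k$.

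Since $x\in U_{k-1}$, the subspace $Z=G_k$ is minimal among the $G_j$ through $x$. By (B), the intersection of the other minimal ones (which is $\C^n$ if there are none) contains a linear complement $N$ of $Z$. Every $G_j$ contains a minimal one, so it contains $Z$ or $N$. Hence in $\C^n=N\times Z$ we have
\[G_j=N_j\times Z\quad\text{if }G_j\supset G_k,\qquad G_j=N\times Z_j\quad\text{otherwise},\]
for certain subspaces $N_j\subset N$ and $Z_j\subset Z$. (The inclusion $G_j\supset G_k$ can be tested near $x$, because $G_k$ is irreducible.) It follows that
\[G_A=N_A\times Z_A,\qquad G_{A\cup\{k\}}=0\times Z_A,\qquad G_{A'}=N_A\times Z,\]
where $N_A=\bigcap_{j\in A'}N_j$ and $Z_A=\bigcap_{j\in A-A'}Z_j$. In particular $\dim N_A=d$.

The blowup along $0\times Z$ is covered by the charts
\[\C\times\Pi\times Z\to N\times Z,\qquad (s,u,z)\mapsto(su,z),\]
where $\Pi$ is an affine hyperplane of $N$ not containing $0$. In such a chart $E_k$ has equation $s=0$, and the proper transform of $G_A$ is
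\[\C\times(\Pi\cap N_A)\times Z_A.\]
This proves parts 1 and 4. A linear form $\lambda$ on $N$ pulls back to $s\lambda(u)$, while linear forms on $Z$ are unchanged, and this proves part 2. Finally, a small translation in the variable $s$ preserves all the proper transforms and moves any given point of $E_k$ into $U_k$. This proves part 3.
\end{proof}

\section{Blowups and Chern polynomials}
\label{sec:chern}

Let $Z\subset W$ be smooth projective varieties, not necessarily connected, with $Z$ empty or of pure codimension $d$, and let $\mathcal N$ be the normal bundle. Following \cite{DCG2}, we call $P\in H^*(W)[t]$ a {\em good lifting} of the Chern polynomial of $\mathcal N$ if
\[P(0)=[Z],\qquad P(t)|_Z=t^d+c_1(\mathcal N)t^{d-1}+\cdots+c_d(\mathcal N).\]
For $Z=W$ this means $P=1$. The following classical facts are the ones underlying Keel's theorem (\cite{keel}, Appendix).

\begin{lemma}\label{blowup}
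Suppose $d\geq1$, and let $e\in H^2(Bl_ZW)$ be the class of the exceptional divisor.
\begin{enumerate}[1.]
\item If $a_0+a_1e+\cdots+a_{d-1}e^{d-1}=0$ with $a_i\in H^*(W)$, then $a_0=0$ and $a_i|_Z=0$ for $i\geq1$.
\item If $H^*(W)\to H^*(Z)$ is surjective, then $H^*(W)$ and $e$ generate the ring $H^*(Bl_ZW)$.
\item Every good lifting satisfies $P(-e)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota$ be the inclusion of the exceptional divisor and put $\zeta=-\iota^*e$. We omit pull backs from $W$ and $Z$ in the notation. By \cite{voisin}, Theorem 7.31, the map
\[H^*(W)\oplus H^*(Z)^{\oplus(d-1)}\to H^*(Bl_ZW),\qquad (a,(b_i))\mapsto a+\sum_{i=1}^{d-1}\iota_*(b_i\zeta^{i-1})\]
is bijective. The projection formula gives $a(-e)^i=-\iota_*(a|_Z\,\zeta^{i-1})$ for $a\in H^*(W)$ and $i\geq1$. Parts 1 and 2 follow, and moreover
\[P(-e)=[Z]-\iota_*\Big(\sum_{i=1}^{d}c_{d-i}(\mathcal N)\zeta^{i-1}\Big)=[Z]-\iota_*c_{d-1}\big(\mathcal N/\mathcal O(-1)\big).\]
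The vanishing of the right hand side is the key formula of \cite{fultonint}, Proposition 6.7(a), applied to the fundamental class of $Z$.
\end{proof}

We return to $X$ and $\G$. For each $G\in\G$ and each $M\in\elle'\cup\{X\}$ containing $G$, choose any $P_G^M\in B[t]$ whose restriction to $M$ is a good lifting for $G\subset M$. Such polynomials exist by Lemma \ref{restriction} and the self-intersection formula.

We work in $B[t_1,\ldots,t_m]$ and write $t_A=\prod_{j\in A}t_j$. Let $1\leq i\leq m$, let $A$ be such that $G_i\subsetneq G_j$ for all $j\in A$, and let $M$ be the component of $G_A$ containing $G_i$. For every such pair we put
\[Q(i,A)=P_{G_i}^M\Big(-\sum_{G_h\subseteq G_i}t_h\Big)\in B[t_1,\ldots,t_i],\qquad F(i,A)=Q(i,A)\,t_A.\]
We also put $F(0,A)=t_A$ for every $A$ with $G_A=\emptyset$. Let $J_0$ be the ideal generated by the products $t_ic_r$ with $r\notin V_{G_i}$, and let $J$ be the ideal generated by $J_0$ and all the $F(i,A)$, $i\geq0$.

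\begin{lemma}\label{ideal}
\begin{enumerate}[1.]
\item If $b\in B$ vanishes on some component of $G_A$, then $t_Ab\in J_0$.
\item Without changing $J$, we may take each $P_G^M$ to be monic of degree $\dim M-\dim G$. We do so from now on.
\item If $G_A$ is disconnected, then $t_A\in J$, and $W_k^A=\emptyset$ for $k=\min A-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By Lemma \ref{restriction} we have $b\in\sum_{j\in A}I_{G_j}$.

2. If $M=G_i$, then $F(i,A)\equiv t_A$ modulo $J_0$ by part 1, so we may take $P_{G_i}^M=1$. If $d=\dim M-\dim G_i\geq1$, replace the part of $P_{G_i}^M$ of degree at least $d$ in $t$ by $t^d$. The new polynomial is again an allowed choice, and it differs from the old one by an element of $tI_{G_i}[t]$. By part 1, $t_hI_{G_i}\subset J_0$ whenever $G_h\subseteq G_i$. So $F(i,A)$ is unchanged modulo $J_0$.

3. By well connectedness each component of $G_A$ is some $G_h$. It is properly contained in $G_A$, hence in every $G_j$ with $j\in A$. Therefore $t_A=F(h,A)$ and $h\leq k$. The inequality holds for all the components, so $G_A\cap U_k=\emptyset$.
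\end{proof}

For $A\subset\{k+1,\ldots,m\}$, pulling back classes from $X$ and sending $t_h$ to the restriction of $e_h$ defines a ring homomorphism
\[\rho_k^A:B[t_1,\ldots,t_k]\to H^*(W_k^A).\]

\begin{lemma}\label{vanishing}
If $Q(i,A)$ is defined and $G_A$ is connected, then $\rho_i^A(Q(i,A))=0$.
\end{lemma}
\begin{proof}
Here $G_A=M$. If $M=G_i$ then $W_i^A$ is empty, so assume $M\neq G_i$. By Proposition \ref{geometry}.2, with $k=i-1$ and $j=i$, the ideal sheaf of $G_i$ generates on $X_i$ the ideal sheaf of the divisor $\sum_{G_h\subseteq G_i}E_h$. The universal property of blowing up gives a morphism $q:X_i\to Bl_{G_i}X$ over $X$, under which the exceptional class $e$ pulls back to $\sum_{G_h\subseteq G_i}e_h$. By continuity $q$ maps $W_i^A$ into the closure of $M-G_i$, which is $Bl_{G_i}M$. There $P_{G_i}^M(-e)$ vanishes, by Lemma \ref{blowup}.3.
\end{proof}

\section{Generators and relations for the cohomology ring}
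\label{sec:main}

Recall that $X$ is any good toric variety for $\A$, that $\G$ is any well connected building set for $\elle'$, and that the polynomials $P_G^M$ used to define $J$ were chosen arbitrarily.

\begin{teo}[De Concini and Gaiffi, Theorem 7.1 in \cite{DCG2}]\label{main}
The homomorphism of $B$-algebras
\[\rho:B[t_1,\ldots,t_m]\to H^*(Y(X,\G),\Z),\qquad t_i\mapsto e_i,\]
is surjective. Its kernel is the ideal $J$ generated by:
\begin{enumerate}[1.]
\item the products $t_ic_r$, for $1\leq i\leq m$ and $r\in\mathcal R$ not in $V_{G_i}$;
\item the polynomials $F(i,A)$, for $1\leq i\leq m$ and $A$ such that $G_i\subsetneq G_j$ for all $j\in A$, and the monomials $F(0,A)$, for $A$ such that $G_A=\emptyset$.
\end{enumerate}
\end{teo}
\begin{proof}
Notice that $\rho=\rho_m^\emptyset$. We prove three statements about all the maps $\rho_k^A$, where $0\leq k\leq m$ and $A\subset\{k+1,\ldots,m\}$.

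\medskip\noindent
{\em Step 1. We have $t_A\ker\rho_k^A\subset\ker\rho$, and consequently $J\subset\ker\rho$.}

Let $f\in\ker\rho_k^A$. The class defined by $f$ on $X_k$ vanishes on a tubular neighborhood of $W_k^A$, so $\rho(f)$ vanishes on the preimage $\Omega\subset Y$ of this neighborhood. For $j\in A$, the class $e_j$ vanishes on $Y-E_j$, and $E_j$ lies over $W_k^j$. By Proposition \ref{geometry}.1 we have $\bigcap_{j\in A}E_j\subset\Omega$, so $\Omega$ and the sets $Y-E_j$ form an open cover of $Y$. A product of classes, one vanishing on each member of a finite open cover, comes from $H^*(Y,Y)=0$. Hence $\rho(t_Af)=0$.

We apply this to the generators of $J$. For $t_ic_r$ take $k=0$, $A=\{i\}$ and $f=c_r$. For $F(0,A)$ take $k=0$ and $f=1$. For $F(i,A)$ with $i\geq1$ and $G_A$ connected, take $k=i$ and $f=Q(i,A)$, using Lemma \ref{vanishing}. If $G_A$ is disconnected, take $k=\min A-1$ and $f=1$: by Lemma \ref{ideal}.3 we already get $\rho(t_A)=0$.

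\medskip\noindent
{\em Step 2. If $G_A$ is connected or empty, then $\rho_k^A$ is surjective.}

For $k=0$ this follows from Lemma \ref{restriction}. Let $k\geq1$. By Proposition \ref{geometry}.4,
\begin{equation}\label{WZ}
W_k^A=Bl_ZW,\qquad\text{where } W=W_{k-1}^A,\quad Z=W_{k-1}^{A\cup\{k\}}.
\end{equation}
By induction $B[t_1,\ldots,t_{k-1}]$ surjects onto $H^*(W)$. It also surjects onto $H^*(Z)$: either induction applies, or $G_{A\cup\{k\}}$ is disconnected and $Z$ is empty by Lemma \ref{ideal}.3. So $H^*(W)\to H^*(Z)$ is surjective, and if $d\geq1$ we conclude by Lemma \ref{blowup}.2. If $d=0$, then $W_k^A$ is a union of components of $W$ and the claim is clear.

\medskip\noindent
{\em Step 3. We have $t_A\ker\rho_k^A\subset J$.}

For $k=0$ this follows from Lemma \ref{ideal}.1 if $G_A\neq\emptyset$, and from $t_A=F(0,A)$ otherwise. Let $k\geq1$, and take $A'$ and $d$ as in \eqref{Ad}. If $G_{A'}$ is disconnected then $t_{A'}\in J$ by Lemma \ref{ideal}.3, and if $d=0$ then $t_{A'}=F(k,A')\in J$. In both cases we are done, since $t_{A'}$ divides $t_A$.

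Otherwise put $Q=Q(k,A')$. As a polynomial in $t_k$, it has degree $d\geq1$ and leading coefficient $\pm1$. Given $f\in\ker\rho_k^A$, we divide:
\[f=gQ+f_0+f_1t_k+\cdots+f_{d-1}t_k^{d-1},\qquad f_i\in B[t_1,\ldots,t_{k-1}].\]
Since $W_k^A\subset W_k^{A'}$, Lemma \ref{vanishing} gives $\rho_k^A(Q)=0$, so the remainder also lies in $\ker\rho_k^A$. Lemma \ref{blowup}.1, applied to \eqref{WZ}, now says that
\[f_0\in\ker\rho_{k-1}^A,\qquad f_i\in\ker\rho_{k-1}^{A\cup\{k\}}\quad(i\geq1).\]
By induction $t_Af_0\in J$, and $t_At_kf_i\in J$ for $i\geq1$. Finally $t_AQ$ is a multiple of $F(k,A')$. Therefore $t_Af\in J$.

\medskip
For $k=m$ and $A=\emptyset$, Step 2 shows that $\rho$ is surjective and Step 3 shows that $\ker\rho\subset J$. Together with Step 1, this proves the theorem.
\end{proof}

\begin{rem}
Since $J=\ker\rho$, the ideal $J$ is independent of the choice of the polynomials $P_G^M$. In \cite{DCG2} this independence is established beforehand, because it is needed in the proof.
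\end{rem}

\end{document}
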